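\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\HS}{H}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\epsilon}

\title{\bf Concentration and Limit Laws for the Horton-Strahler Number of Conditioned Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Horton-Strahler number of a critical Galton-Watson tree with finite variance and $n$ nodes is known to be asymptotic to $\frac12\log_2 n$. We find its asymptotic distribution, mean and variance, and extend the limit law to all stable domains of attraction of index $\alpha\in(1,2]$ and, under a local assumption, to $\alpha=1$. We show that the growth rate $\frac12\log_2 n$ holds if and only if all moments of order less than two are finite. Our main tool needs no assumption at all: in a uniform tree with any given degrees, the Horton-Strahler number is within $O(1)$ of the running time of a Newton iteration, with absolute constants and doubly exponential tails. An example shows that for general critical trees no deterministic centering exists.
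\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textsc{The branching of a rooted tree} can be summarized by the height of the largest complete binary tree embedded in it. This is its Horton-Strahler number, which hydrologists use to rank rivers and which gives the number of registers needed to evaluate an expression. For random trees, its first order growth is known in some generality, while its distribution has been found only for a few exactly solvable families.

\paragraph{The Horton-Strahler number.} All trees here are finite, rooted and ordered, and the degree of a node is its number of children. Each node receives an \emph{order}:
\begin{enumerate}
\item a leaf has order $0$;
\item if the largest order among the children of a node is $k$, the node has order $k$ when exactly one child has order $k$, and order $k+1$ otherwise.
\end{enumerate}
The \emph{Horton-Strahler number} $\HS(t)$ of a tree $t$ is the order of its root~\cite{horton,strahler}.

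\paragraph{Background.} Flajolet, Raoult and Vuillemin~\cite{frv} and Kemp~\cite{kemp} counted binary trees by Horton-Strahler number and found that the mean is $\log_4 n$ plus a periodic function of $\log_4 n$, up to $o(1)$. Their formula ties this number to the logarithm of the height of a Dyck path; see~\cite{abadk} for a bijective refinement. Devroye and Kruszewski~\cite{dk} gave tail bounds for binary trees. Flajolet and Prodinger~\cite{fp} treated unary-binary trees, and Drmota and Prodinger~\cite{dp} a variant of the number for $t$-ary trees.

Our starting point is the theorem of Brandenberger, Devroye and Reddad~\cite{bdr} that $\HS(T_n)/\log_2 n\to1/2$ in probability for critical Galton-Watson trees $T_n$ of size $n$ with finite variance. They also asked whether the variance of $\HS(T_n)$ is bounded. Khanfir~\cite{kh1} obtained the first order for offspring distributions attracted to a stable law of index $\alpha\in(1,2]$, and for $\alpha=1$ under a local regularity assumption. In~\cite{kh2} he described the fluctuations, jointly with the scaling limit of the tree, for one offspring distribution of each index $\alpha\in(1,2]$, the one with generating function $s+(1-s)^\alpha/\alpha$.

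We use two known ideas throughout. One is Horton pruning, whose action on unconditional Galton-Watson trees is studied in~\cite{bww,kz}. The other is that Newton's method, applied to the equation for a family of trees, generates these trees by increasing Horton-Strahler number; see Esparza, Luttenberger and Schlund~\cite{els}.

\paragraph{Galton-Watson processes.} Let $\xi$ be an offspring distribution with $p_i=\P\{\xi=i\}$, generating function $f$ and variance $\sigma^2\le\infty$. It is always \emph{critical}, meaning $\E\{\xi\}=1$ and $p_1<1$. We write $T$ for the unconditional Galton-Watson tree and $T_n$ for $T$ conditioned on $|T|=n$. Limits in $n$ are taken along $n\equiv1\pmod\nu$, where $\nu=\gcd\{i:p_i>0\}$. If $S_n=\xi_1+\dots+\xi_n$ is a sum of independent copies of $\xi$, the cycle lemma gives $\P\{|T|=n\}=\P\{S_n=n-1\}/n$; see~\cite{janson}. Put
\[
\psi(s)=f(1-s)-(1-s),\qquad q_0=1,\qquad q_{k+1}=q_k-\frac{\psi(q_k)}{\psi'(q_k)},\qquad h_n=\min\{k:n\psi(q_k)\le1\}.
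\]

We will show that when $\sigma^2<\infty$,
\[
d_{\rm TV}\Big(\HS(T_n),\ \big\lfloor\log_2(\kappa\sigma\sqrt n\,M)\big\rfloor\Big)\to0,
\]
where $\kappa=\lim 2^kq_k$ and $M$ is the maximum of a standard Brownian excursion. The means and the variances also differ by $o(1)$, which answers the question of~\cite{bdr} (Corollary~\ref{cor:finite}). More generally, $\HS(T_n)$ has bounded variance and
\[
\P\{\HS(T_n)=k\}=G_\alpha\big(n\psi(q_k)\big)+o(1)
\]
throughout the domain of attraction of index $\alpha\in(1,2]$, with $G_\alpha$ depending only on $\alpha$ (Theorem~\ref{thm:stable}). For $\alpha=1$, we remove the local assumption from the law of large numbers, and find the limit law when that assumption holds (Theorem~\ref{thm:cauchy}).

Behind these results is a theorem on uniform trees with arbitrary given degrees (Theorem~\ref{thm:degrees}). If $h$ is computed like $h_n$, but from the given degrees, then
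\[
\P\{\HS\ge h+j\}\le Ce^{-c2^j}\qquad\text{and}\qquad\P\{\HS\le h-j\}\le Ce^{-c4^j}
\]
with absolute constants. It also yields the exact range of validity of the theorem of~\cite{bdr}: for every critical $\xi$,
\[
\frac{\HS(T_n)}{\log_2n}\to\frac12\ \text{ in probability}\quad\Longleftrightarrow\quad\E\{\xi^r\}<\infty\ \text{ for all }r\in(1,2),
\]
and $\HS(T_n)-\frac12\log_2n$ is tight if and only if $\sigma^2<\infty$ (Theorem~\ref{thm:iff}). Finally, one might hope that $\HS(T_n)$ is concentrated around a deterministic sequence for every critical $\xi$. Theorem~\ref{thm:counter} shows that this fails even to first order.

\section{Unconditional Galton-Watson Trees}\label{sec:uncond}

\noindent We first describe the iteration defining $q_k$, for a class of functions that covers both offspring distributions and degree sequences. If $B$ is Binomial$(d,s)$, then
\[
\psi_d(s):=(1-s)^d-1+ds=\E\{(B-1)_+\},\qquad s\psi_d'(s)-\psi_d(s)=\P\{B\ge2\}.
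\]
Call $\Psi=\sum_dw_d\psi_d$ \emph{admissible} if $w_d\ge0$, $\sum_d dw_d<\infty$, and $w_d>0$ for some $d\ge2$. An example is $\psi=\sum_dp_d\psi_d$. An admissible function has $\Psi(0)=\Psi'(0)=0$, and $\Psi'$ is strictly increasing and concave on $[0,1]$. Hence
\begin{equation}\label{eq:basic}
\Psi(s)<s\Psi'(s)\le2\Psi(s),\qquad 0<s\le1,
\end{equation}
so that $\Psi(s)/s$ is increasing and $\Psi(s)/s^2$ is nonincreasing. The \emph{Newton map} of $\Psi$ is $N(s)=s-\Psi(s)/\Psi'(s)$, with $N(0)=0$. We write $q_k$ for its iterates from $q_0=1$, and set
\[
h(\Psi)=\min\{k\ge0:\Psi(q_k)\le1\}.
\]
In particular $h_n=h(n\psi)$. The following lemma is an exercise in concavity, carried out in Appendix~\ref{app:uncond}.

\begin{lem}\label{lem:newton}
Let $\Psi$ be admissible, $0<s\le1$ and $u=N(s)$. Then
\begin{enumerate}
\item $0<u\le s/2$ and $0\le N'(s)\le1/2$;
\item $\Psi'(u)\ge\Psi'(s)/2$, \ $\Psi(u)\le\Psi(s)/4$, \ and \ $\Psi(u)\Psi'(u)\le\Psi(s)\Psi'(s)/8$;
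\item with $y=\sqrt\Psi$, we have $|y(N(s))-y(N(s'))|\le\sqrt{27/32}\,|y(s)-y(s')|$ for all $s'\in[0,1]$.
\end{enumerate}
\end{lem}

Part iii) says that $N$ is a contraction in the coordinate $\sqrt\Psi$, uniformly in $\Psi$. This is the source of the absolute constants in the next section. We also record that $\psi(s)\ge\psi(1)s^2=p_0s^2$, whence
\begin{equation}\label{eq:qh}
q_{h_n}\le(p_0n)^{-1/2}.
\end{equation}

Let $a(s)=s\psi'(s)-\psi(s)$. The next recursion is the link between orders and Newton's method. For $\theta=0$ it appears in various forms in~\cite{bdr,kh1,kz}.

\begin{lem}\label{lem:rec}
For $\theta\ge0$, let $x_k=1-\E\{(1+\theta)^{-|T|}\mathbf 1_{[\HS(T)<k]}\}$. Then $x_0=1$ and
\begin{equation}\label{eq:rec}
x_{k+1}=\frac{a(x_k)+\theta}{\psi'(x_k)+\theta}.
\end{equation}
In particular, $\P\{\HS(T)\ge k\}=q_k$. If $\sigma^2<\infty$, then $\kappa=\lim_k2^kq_k$ exists and lies in $[(1-p_1)/\sigma^2,1]$.
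\end{lem}

\begin{proof}
We have $\HS(T)\le k$ exactly when all children of the root have order less than $k$, except possibly for one of order $k$. Thus
\[
(1+\theta)(1-x_{k+1})=f(1-x_k)+f'(1-x_k)(x_k-x_{k+1}),
\]
which rearranges to~\eqref{eq:rec}. For $\theta=0$ this reads $x_{k+1}=N(x_k)$. By Lemma~\ref{lem:newton}, $2^kq_k$ is nonincreasing, and $\sigma^2q_k\ge\psi'(q_k)\ge2^{-k}\psi'(1)=2^{-k}(1-p_1)$.
\end{proof}

\paragraph{Two examples.} For Catalan trees, $\psi(s)=s^2/4$, so $q_k=2^{-k}$ and $\kappa=1$. For planted plane trees, $p_i=2^{-i-1}$ and $N(s)=s/(2+s)$, so $q_k=1/(2^{k+1}-1)$ and $\kappa=1/2$.

\section{Concentration via a Random Newton Iteration}\label{sec:conc}

\noindent A \emph{degree sequence} is a list $\bd=(d_1,\dots,d_n)$ of nonnegative integers with sum $n-1$. Let $T_\bd$ be uniform among the trees with this multiset of degrees, and let
\[
\Psi_\bd=\psi_{d_1}+\dots+\psi_{d_n}.
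\]
This function is admissible unless $T_\bd$ is a path, in which case we set $h(\Psi_\bd)=0$.

Let $L_k(t)$ be the number of nodes of order $k$ that have no child of order $k$, that is, the number of branches of order $k$. Since $L_k\ge2L_{k+1}$,
\begin{equation}\label{eq:LH}
\HS(t)\ge k+j\ \Longrightarrow\ L_k(t)\ge2^j,\qquad\qquad \HS(t)\le k\ \Longleftrightarrow\ L_k(t)\le1.
\end{equation}

\paragraph{An urn view of pruning.} Take $n$ boxes, the $i$-th consisting of $d_i$ slots, and give the slots independent labels uniform on $(0,1)$. Let $X_i(s)$ be the number of labels less than $s$ in box $i$. Let $\cC(s)$ be the family of boxes with $X_i(s)\ge2$, each restricted to its slots with labels less than $s$. If $\cC(s)$ has $m\ge1$ boxes, let $\Theta(s)$ be the $m$-th smallest label in $\cC(s)$; otherwise let $\Theta(s)=0$. Define
\[
s_0=1,\qquad s_{k+1}=\Theta(s_k),
\]
and for $0\le u\le s\le1$,
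\[
R(u)=\sum_{i=1}^n(X_i(u)-1)_+,\qquad V(s,u)=\sum_{i=1}^n\mathbf 1_{[X_i(u)=0,\ X_i(s)\ge2]}.
\]
The number of labels less than $u$ in $\cC(s)$, minus the number of boxes of $\cC(s)$, equals $R(u)-V(s,u)$. Therefore
\begin{equation}\label{eq:key}
\Theta(s)\ge u\quad\Longleftrightarrow\quad R(u)<V(s,u),\qquad 0<u\le s.
\end{equation}
As $V(s,u)$ is nondecreasing in $s$, so is $\Theta(s)$.

\begin{lem}\label{lem:urn}
Given $\cC(s_0),\dots,\cC(s_k)$, with $\cC(s_k)$ having $m\ge1$ boxes, $\cC(s_{k+1})$ is obtained by keeping a uniform set of $m-1$ slots of $\cC(s_k)$ and discarding the boxes left with fewer than two slots. Moreover, the sequences $(R(s_k))_{k\ge0}$ and $((L_k(T_\bd)-1)_+)_{k\ge0}$ have the same law.
\end{lem}

\begin{proof}
Permuting the labels among the slots of $\cC(s_k)$ changes neither $s_0,\dots,s_k$ nor the sets of slots in $\cC(s_0),\dots,\cC(s_k)$. So the $m-1$ smallest of these labels occupy a uniform set of slots, which is the first claim.

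Let $\cC$ be a family of boxes with at least two slots each. A \emph{tree on $\cC$} is a tree whose internal nodes are the boxes, the children of a box being indexed by its slots. It has $1+\sum_{B\in\cC}(|B|-1)$ leaves, which are unlabelled. The only tree on the empty family is a single leaf.

Suppressing the nodes of degree one changes neither the other orders nor the numbers $L_k$. Match the nodes of $T_\bd$ at random with boxes of the right sizes and suppress the nodes of degree one. The result $t_0$ is a uniform tree on $\cC(1)$, since the number of ways to reinsert the suppressed nodes is the same for all trees on $\cC(1)$. Until a single leaf is reached, let $t_{k+1}$ be obtained from $t_k$ by deleting the leaves and then suppressing the nodes of degree one. The leaves of $t_k$ are its only nodes of order $0$, and deleting them lowers every other order by one. So $t_k$ has $L_k(T_\bd)$ leaves.

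Suppose that $t_k$ is uniform on a family $\cC$ of $m\ge1$ boxes, and let $U$ be the set of $m-1$ slots occupied by internal nodes. Every set of $m-1$ slots occurs as $U$ for exactly $(m-1)!$ trees. Indeed, such a tree is determined by the preorder list of its boxes, and by the cycle lemma exactly one of the $m$ rotations of any list is valid. Hence $U$ is uniform. Given $U$, the tree $t_{k+1}$ is uniform on $\{B\cap U:B\in\cC,\ |B\cap U|\ge2\}$. This is because $t_k$ is recovered by naming the leaves of $t_{k+1}$ after the boxes that miss $U$ and reinserting the boxes that meet $U$ once, and the number of ways to do so does not depend on $t_{k+1}$. The families underlying $t_0,t_1,\dots$ thus form the same Markov chain as $\cC(s_0),\cC(s_1),\dots$, and a tree on $\cC(s)$ has $1+R(s)$ leaves.
\end{proof}

\paragraph{Stability of the iteration.} For an admissible $\Psi$ and $0\le u\le s\le 1$, put
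\[
v(s,u)=\Psi(u)-\Psi(s)+(s-u)\Psi'(s).
\]
This is nonnegative and decreasing in $u$, and $v(s,N(s))=\Psi(N(s))$. When $\Psi=\Psi_\bd$, a direct computation gives
\begin{equation}\label{eq:means}
\E\{R(u)\}=\Psi(u),\qquad\E\{V(s,u)\}=v(s,u).
\end{equation}
So $\Theta(s)$ is the point where two random curves cross, and $N(s)$ is the point where their means cross.

In the rest of this section, $C$ and $c$ are positive absolute constants that may change at each occurrence. For a random variable $Z\ge0$ and numbers $z\ge0$, $K\ge1$, we write
\[
Z\approx_Kz\qquad\text{if}\qquad\P\{|\sqrt Z-\sqrt z|\ge x\}\le CKe^{-cx^2}\quad\text{for all }x>0.
\]
This relation survives changing $Z$ by at most $2$. Since $|\sqrt Z-\sqrt z|\ge x$ implies $|Z-z|\ge x\max(x,\sqrt z)$, it follows from any bound of the form
\begin{equation}\label{eq:bern}
\P\{|Z-z|\ge t\}\le CK\exp\big(-ct^2/(z+t)\big),\qquad t>0.
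\end{equation}

\begin{lem}\label{lem:stab}
Let $\bd$ be a possibly random degree sequence, and let $\Psi$ be a deterministic admissible function with Newton iterates $q_k$. Suppose that $R(u)\approx_K\Psi(u)$ and $V(s,u)\approx_Kv(s,u)$ for all $0\le u\le s\le1$. Then for all $k\ge0$,
\[
\Psi(s_k)\approx_K\Psi(q_k),\qquad R(s_k)\approx_K\Psi(q_k),\qquad L_k(T_\bd)\approx_K\Psi(q_k),
\]
and for all integers $j\ge1$,
\[
\P\{\HS(T_\bd)\ge h(\Psi)+j\}\le CKe^{-c2^j},\qquad\P\{\HS(T_\bd)\le h(\Psi)-j\}\le CKe^{-c4^j}.
\]
\end{lem}

\begin{proof}
Let $y=\sqrt\Psi$. We first show that for every fixed $s$,
\begin{equation}\label{eq:onestep}
\P\{|y(\Theta(s))-y(N(s))|>x\}\le CKe^{-cx^2}.
\end{equation}
The event $y(\Theta(s))>y(N(s))+x$ is empty unless there is $u\in(N(s),s)$ with $y(u)=y(N(s))+x$. By~\eqref{eq:key} it then forces $R(u)<V(s,u)$, although $\sqrt{\Psi(u)}-\sqrt{v(s,u)}\ge x$. Likewise, the event $y(\Theta(s))<y(N(s))-x$ is empty unless there is $u\in(0,N(s))$ with $y(u)=y(N(s))-x$. It then forces $R(u)\ge V(s,u)$, although $\sqrt{v(s,u)}-\sqrt{\Psi(u)}\ge x$. In both cases $\sqrt{R(u)}$ or $\sqrt{V(s,u)}$ deviates by at least $x/2$, which proves~\eqref{eq:onestep}.

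Fix $k$ and $x\ge1$. Define deterministic barriers by $u_0^\pm=1$ and
\[
y(u_{i+1}^\pm)=y(N(u_i^\pm))\pm x\sqrt{k-i},\qquad0\le i<k,
\]
the right-hand side being truncated to $[0,y(1)]$. By~\eqref{eq:onestep}, outside an event of probability at most $CK\sum_{i\ge1}e^{-cix^2}\le CKe^{-cx^2}$, we have $\Theta(u_i^+)\le u_{i+1}^+$ and $\Theta(u_i^-)\ge u_{i+1}^-$ for all $i<k$. Since $\Theta$ is nondecreasing, induction then gives $u_k^-\le s_k\le u_k^+$. By Lemma~\ref{lem:newton}\,iii),
\[
|y(u_k^\pm)-y(q_k)|\le x\sum_{i\ge1}\sqrt i\,(27/32)^{(i-1)/2}=Cx.
\]
This proves the claim on $\Psi(s_k)$. The claim on $R(s_k)$ follows from $R(u_k^-)\le R(s_k)\le R(u_k^+)$ and the hypothesis at $u_k^\pm$, and the claim on $L_k$ from Lemma~\ref{lem:urn}.

Let $h=h(\Psi)$. By~\eqref{eq:LH}, $\HS(T_\bd)\ge h+j$ implies $L_h\ge2^j$, whereas $\Psi(q_h)\le1$. For $j\le h$, $\HS(T_\bd)\le h-j$ implies $L_{h-j}\le1$, whereas $\Psi(q_{h-j})>4^{j-1}$ by Lemma~\ref{lem:newton}\,ii). Both tail bounds follow.
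\end{proof}

\begin{thm}\label{thm:degrees}
There are absolute constants $C,c>0$ such that for every degree sequence $\bd$ and every integer $j\ge1$,
\[
\P\{\HS(T_\bd)\ge h(\Psi_\bd)+j\}\le Ce^{-c2^j},\qquad\P\{\HS(T_\bd)\le h(\Psi_\bd)-j\}\le Ce^{-c4^j}.
\]
In particular, $|\E\{\HS(T_\bd)\}-h(\Psi_\bd)|$ and $\Var\{\HS(T_\bd)\}$ are bounded by an absolute constant.
\end{thm}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:stab} with $\Psi=\Psi_\bd$ and $K=1$, using~\eqref{eq:means} and~\eqref{eq:bern}. For $V(s,u)$, a sum of independent indicators, this is Bernstein's inequality. For $R(u)$ we use the inequality for self-bounding functions~\cite{mr,blm}: if $Z\ge0$ is a function of independent variables, $Z_i$ is a function of all but the $i$-th, $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le2Z$, then
\[
\P\{|Z-\E Z|\ge t\}\le2\exp\big(-t^2/(4\E Z+4t)\big).
\]
Take $Z=R(u)$, and let $Z_i$ be its value when the $i$-th slot is removed. Then $\sum_i(Z-Z_i)$ is the number of slots in $\cC(u)$, which is at most $2R(u)$.
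\end{proof}

The proof also gives $L_k(T_\bd)\approx_1\Psi_\bd(q_k)$, a law of stream numbers that is uniform in the order and the degrees.

Neither of the bases $2$ and $4$ can be increased. For $4$, this follows from~\eqref{eq:theta} and Corollary~\ref{cor:finite} below, applied to full binary trees. For $2$, let $m=2^j-1\ge3$, and take $m$ nodes of degree $2$, one node of degree $m^2$, and otherwise leaves, so that $n=4^j$. Here $q_1\le1/m$ and $\Psi_\bd(q_2)\le q_2\Psi_\bd'(q_1)\le mq_1^2+1\le2$, so $h(\Psi_\bd)\le3$. There are at most $n^{m+1}$ such trees, and one of them contains a complete binary tree of height $j$. Thus $\P\{\HS(T_\bd)\ge j\}\ge4^{-j2^j}$.

\paragraph{Conditional Galton-Watson trees.} By the cycle lemma, $T_n$ is distributed as $T_\bD$, where $\bD=(D_1,\dots,D_n)$ is $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$. So for every $\xi$, $\HS(T_n)$ is within $O(1)$ of the random number $h(\Psi_\bD)$. The cost of replacing this number by $h_n$ is governed by
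\[
\Lambda_n=\frac{\max_j\P\{S_{\lfloor n/2\rfloor}=j\}}{\P\{S_n=n-1\}}\ge1.
\]

\begin{thm}\label{thm:gw}
For every critical $\xi$, every $n\ge2$ with $\P\{|T|=n\}>0$ and every integer $j\ge1$,
\[
\P\{\HS(T_n)\ge h_n+j\}\le C\Lambda_ne^{-c2^j},\qquad\P\{\HS(T_n)\le h_n-j\}\le C\Lambda_ne^{-c4^j}.
\]
Moreover, $\Psi_\bD(u)\approx_{\Lambda_n}n\psi(u)$ for every $u\in[0,1]$.
\end{thm}

\begin{proof}
As in~\cite{bdr}, we let half of the degrees absorb the conditioning. Any $\lceil n/2\rceil$ of the $D_i$ have a joint law with density at most $\Lambda_n$ with respect to independent copies of $\xi$. Let $Y_i\in[-1,1]$ be a fixed function of the size and labels of box $i$. Suppose that without conditioning, $Y_i$ has mean $\mu\ge0$ and second moment at most $4\mu$. Bernstein's inequality, applied to each half of the sum, gives~\eqref{eq:bern} for $Z=\sum_iY_i$, with $z=n\mu$ and $K=\Lambda_n$.

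Let $\Psi=n\psi$. Taking for $Y_i$ the indicators in $V(s,u)$ shows that $V(s,u)\approx_{\Lambda_n}v(s,u)$. Next take $Y_i=(1-u)^{D_i}-(1-u)$. Without conditioning, its mean is $\psi(u)$ and its second moment is
\[
\psi(2u-u^2)-2(1-u)\psi(u)\le4\psi(u).
\]
Since $\sum_iD_i=n-1$, we have $\sum_iY_i=\Psi_\bD(u)+u$. Hence $\Psi_\bD(u)\approx_{\Lambda_n}n\psi(u)$. Given $\bD$, the previous proof shows that $R(u)\approx_1\Psi_\bD(u)$. So $R(u)\approx_{\Lambda_n}n\psi(u)$, and Lemma~\ref{lem:stab} applies.
\end{proof}

From now on, constants may depend on $\xi$. In the next section $\Lambda_n$ is bounded. Elsewhere we use $\Lambda_n\le1/\P\{S_n=n-1\}$ and the following crude estimates, proved in Appendix~\ref{app:walk}.

\begin{lem}\label{lem:walk}
The quantity $-\log\P\{S_n=n-1\}$ is
\begin{enumerate}
\item $o(n)$ for every critical $\xi$;
\item at most $n^{o(1)}$ if $\E\{\xi^r\}<\infty$ for all $r\in(1,2)$;
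\item $O(\log^2n)$ if $\P\{\xi>x\}$ is regularly varying of index $-1$.
\end{enumerate}
\end{lem}

\section{Limit Laws via Trees of a Given Order}\label{sec:limit}

\noindent In this section $\xi$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$; finite variance is a special case of $\alpha=2$. We reverse the conditioning, prove a local limit theorem for $|T|$ given $\HS(T)=k$, and conclude with Bayes' formula.

We need some standard facts~\cite{bgt,il}. The function $\psi$ is regularly varying of index $\alpha$ at $0$, and $s\psi'(s)\sim\alpha\psi(s)$. If $n\psi(1/b_n)=1$, then $(S_n-n)/b_n$ converges to the law with Laplace transform $e^{\lambda^\alpha}$, and Gnedenko's local limit theorem gives
\[
\max_j\P\{S_n=j\}=O(1/b_n),\qquad\P\{S_n=n-1\}\sim\frac{\nu}{\alpha\Gamma(1-1/\alpha)\,b_n}.
\]
In particular, $\Lambda_n=O(1)$. Writing $\e_k=\psi(q_k)$, we also have
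\[
\frac{q_{k+1}}{q_k}\to1-\frac1\alpha,\qquad\frac{\e_k}{\e_{k+1}}\to\gamma:=\Big(\frac\alpha{\alpha-1}\Big)^\alpha.
\]
If $n,k\to\infty$ with $n\e_k\to x\in(0,\infty)$, then $b_nq_k\to x^{1/\alpha}$, and therefore
\begin{equation}\label{eq:bayes}
\frac{\P\{\HS(T)=k\}}{\P\{|T|=n\}}\sim\frac{\Gamma(1-1/\alpha)\,x^{1+1/\alpha}}{\nu\e_k}.
\end{equation}

\begin{lem}\label{lem:laplace}
There is a unique function $\Phi:(0,\infty)\to[1,\infty)$ with $\Phi(0+)=1$ and
\begin{equation}\label{eq:Phi}
\Phi(\gamma\lambda)=\Phi(\lambda)+\frac{\lambda\,\Phi(\lambda)^{1-\alpha}}{\alpha-1}.
\end{equation}
Given $\HS(T)=k$, the variable $\e_k|T|$ converges in law as $k\to\infty$ to a variable $W$ with
\[
\E\{e^{-\lambda W}\}=\Phi(\lambda)-\lambda\,\Phi(\lambda)^{1-\alpha}.
\]
\end{lem}

\begin{proof}
Fix $\lambda>0$ and use Lemma~\ref{lem:rec} with $\theta=e^{\lambda\e_k}-1$. Clearly $x_i\ge q_i$, so~\eqref{eq:rec} and Lemma~\ref{lem:newton}\,i) give
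\[
x_{i+1}\le N(x_i)+\frac\theta{\psi'(x_i)}\le q_{i+1}+\frac{x_i-q_i}2+\frac\theta{\psi'(q_i)}.
\]
By induction $x_i-q_i\le2\theta/\psi'(q_i)$, and thus $1\le x_i/q_i\le1+2\theta/\e_i$. For each integer $j$, $\theta/\e_{k+j}\to\lambda\gamma^j$ as $k\to\infty$. Every subsequence therefore has a further subsequence along which $x_{k+j}/q_{k+j}\to r_j\in[1,1+2\lambda\gamma^j]$ for all integers $j$. Since $a(s)\sim(\alpha-1)\psi(s)$ and $\theta=o(\psi'(q_{k+j}))$, regular variation turns~\eqref{eq:rec} into
\[
r_{j+1}=r_j+\frac{\lambda\gamma^jr_j^{1-\alpha}}{\alpha-1}.
\]
When $\lambda\gamma^j\le1$, the right-hand side is a $1$-Lipschitz function of $r_j\in[1,\infty)$. So this recursion has only one solution in $[1,\infty)$ with $r_j\to1$ as $j\to-\infty$, and the limits exist along the full sequence. Setting $\Phi(\lambda)=r_0$, we get $r_j=\Phi(\gamma^j\lambda)$, which proves the existence and uniqueness of $\Phi$. Finally,
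\[
\E\{e^{-\lambda\e_k|T|}\mid\HS(T)=k\}=\frac{x_k-x_{k+1}}{q_k-q_{k+1}}\to\alpha\Phi(\lambda)-(\alpha-1)\Phi(\gamma\lambda)=\Phi(\lambda)-\lambda\Phi(\lambda)^{1-\alpha},
\]
and the limit tends to $1$ as $\lambda\to0$.
\end{proof}

\begin{lem}\label{lem:llt}
The variable $W$ has a continuous density $g_\alpha$, and as $k\to\infty$,
\[
\sup_{n\equiv1\ ({\rm mod}\ \nu)}\bigg|\frac{\P\{|T|=n\mid\HS(T)=k\}}{\nu\e_k}-g_\alpha(n\e_k)\bigg|\to0.
\]
\end{lem}

\begin{proof}
Let $\chi_k(t)=\E\{e^{it|T|}\mid\HS(T)=k\}$. If $\HS(T)=k\ge1$, the nodes of order $k$ form a path from the root, whose last node has at least two children of order $k-1$. The subtrees at the first two of these children can be replaced by any trees with Horton-Strahler number $k-1$ without changing the other orders. As the law of $T$ is a product over nodes, these two subtrees and the rest of the tree are conditionally independent, and each subtree is distributed as $T$ given $\HS(T)=k-1$. Hence
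\begin{equation}\label{eq:square}
|\chi_k(t)|\le|\chi_{k-1}(t)|^2.
\end{equation}
A tree with $\HS=1$ keeps this value when we add a new root of degree $d$ whose other $d-1$ children are leaves. So the law of $|T|$ given $\HS(T)=1$ has span $\nu$, and $|\chi_1(t)|<1$ for $0<|t|\le\pi/\nu$.

Next, $W$ is not a lattice variable. Indeed, by~\eqref{eq:bayes},
\[
\P\{|T|=n\mid\HS(T)=k\}\le\frac{\P\{|T|=n\}}{\P\{\HS(T)=k\}}=O(\e_k)
\]
uniformly for $n\e_k$ in a compact subset of $(0,\infty)$, so $W$ has no positive atom. Summing~\eqref{eq:Phi} gives $\Phi(\lambda)\le1+\lambda/((\alpha-1)(\gamma-1))$, where $(\alpha-1)(\gamma-1)>1$. So $\E\{e^{-\lambda W}\}<1$ for small $\lambda$, and $\P\{W>0\}>0$. Thus $|\E\{e^{itW}\}|<1$ for $t\ne0$.

Let $\beta=\sup_k\e_k/\e_{k+1}<\infty$. As $\chi_j(\e_jt)\to\E\{e^{itW}\}$ uniformly on $1\le|t|\le\beta$, there are $\eta<1$ and $j_0\ge1$ such that $|\chi_j(t)|\le\eta$ in each of the ranges
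\[
j>j_0,\quad\e_j\le|t|\le\e_{j-1};\qquad\qquad j=j_0,\quad\e_{j_0}\le|t|\le\pi/\nu.
\]
Let $k\ge j_0$ and $1\le|t|\le\pi/(\nu\e_k)$. Then $\e_kt$ lies in the range of some $j\le k$, and $|t|\le C\beta^{k-j}$. By~\eqref{eq:square},
\[
|\chi_k(\e_kt)|\le\eta^{2^{k-j}}\le\exp\big(-c|t|^{1/\log_2\beta}\big).
\]
By dominated convergence, $\chi_k(\e_kt)\mathbf 1_{[|t|\le\pi/(\nu\e_k)]}$ converges in $L^1$ to $\E\{e^{itW}\}$. Fourier inversion gives both claims.
\end{proof}

\begin{thm}\label{thm:stable}
Let $\xi$ be critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Put $G_\alpha(x)=\Gamma(1-1/\alpha)\,x^{1+1/\alpha}g_\alpha(x)$. Then all moments of $\HS(T_n)-h_n$ are bounded in $n$, and for every $r\ge0$,
\[
\sum_{k\ge0}(1+|k-h_n|)^r\,\Big|\P\{\HS(T_n)=k\}-G_\alpha\big(n\psi(q_k)\big)\Big|\to0.
\]
\end{thm}

\begin{proof}
Since $\Lambda_n=O(1)$, Theorem~\ref{thm:gw} gives
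\begin{equation}\label{eq:tail}
\P\{\HS(T_n)=h_n+j\}\le Ce^{-c2^{|j|}}
\end{equation}
for all integers $j$, which bounds the moments. For fixed $j$, $n\e_{h_n+j}$ stays in a compact subset of $(0,\infty)$. So the term $k=h_n+j$ of the sum tends to zero by Bayes' formula, \eqref{eq:bayes} and Lemma~\ref{lem:llt}.

It remains to dominate the terms $G_\alpha(n\e_k)$. For $x\in(1/\gamma,1)$, take $n\sim x/\e_k$, so that $h_n=k$ for large $k$. Passing to the limit in~\eqref{eq:tail} gives $G_\alpha(\gamma^{-j}x)\le Ce^{-c2^{|j|}}$. By continuity, $G_\alpha(x)\le C\min(x,1/x)$ for all $x>0$. Lemma~\ref{lem:newton}\,ii) now yields $G_\alpha(n\e_{h_n+j})\le C4^{-|j|}$, and dominated convergence applies.
\end{proof}

For $\alpha=2$ everything is explicit. The solution of~\eqref{eq:Phi} is $\Phi(\lambda)=\sqrt\lambda\coth\sqrt\lambda$, so that $\E\{e^{-\lambda W}\}=2\sqrt\lambda/\sinh(2\sqrt\lambda)$. The density of this law and the distribution of the maximum $M$ of a standard Brownian excursion are classical~\cite{bpy}:
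\begin{equation}\label{eq:theta}
\begin{gathered}
g_2(x)=\frac{\pi^2}2\sum_{m\ge1}(-1)^{m+1}m^2e^{-\pi^2m^2x/4},\\
F(x):=\P\big\{M\le\sqrt{2/x}\big\}=\frac{\pi^{5/2}x^{3/2}}2\sum_{m\ge1}m^2e^{-\pi^2m^2x/4}.
\end{gathered}
\end{equation}
Separating the even terms shows that $G_2(x)=F(x)-F(4x)$.

\begin{cor}\label{cor:finite}
Let $\sigma^2<\infty$, $z_n=\log_2(\kappa\sigma\sqrt n)$ and $Z_n=\lfloor z_n+\log_2M\rfloor$. Then $d_{\rm TV}(\HS(T_n),Z_n)\to0$, and
\[
\E\{\HS(T_n)\}=z_n+P_1(z_n)+o(1),\qquad\Var\{\HS(T_n)\}=P_2(z_n)+o(1),
\]
where $P_1(z)=\E\{\lfloor z+\log_2M\rfloor\}-z$ and $P_2(z)=\Var\{\lfloor z+\log_2M\rfloor\}$ are continuous, have period one, and do not depend on $\xi$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:rec}, $n\psi(q_k)\sim n\sigma^2q_k^2/2\sim4^{z_n-k}/2$ as $k\to\infty$. Thus $h_n=z_n+O(1)$. For $k=h_n+O(1)$, Theorem~\ref{thm:stable} gives
\[
\P\{\HS(T_n)=k\}=\P\{2^{k-z_n}\le M<2^{k+1-z_n}\}+o(1)=\P\{Z_n=k\}+o(1).
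\]
Both $\HS(T_n)-h_n$ and $Z_n-h_n$ have bounded moments of all orders, and the claims follow.
\end{proof}

\section{The Cauchy Case}\label{sec:cauchy}

\noindent For $\alpha=1$ the event $S_n=n-1$ is a large deviation. When $p_i$ is regularly varying, it is realized by a single node of large degree, and the limit law comes from counting the children of high order of that node. Khanfir~\cite{kh1} used this node to obtain the first order.

\begin{thm}\label{thm:cauchy}
Let $\xi$ be critical, with $\P\{\xi>x\}$ regularly varying of index $-1$.
\begin{enumerate}
\item With probability tending to one, $|\HS(T_n)-h_n|\le3\log_2\log n$. Moreover, $\HS(T_n)/h_n\to1$ in probability.
\item If $p_i\sim L(i)/i^2$ with $L$ slowly varying, then
\[
\sup_{k\ge0}\Big|\P\{\HS(T_n)\le k\}-\big(1+n\psi(q_k)\big)e^{-n\psi(q_k)}\Big|\to0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $B_s$ be Binomial$(\xi,s)$, so that $a(s)=\P\{B_s\ge2\}\ge c\,\P\{\xi>1/s\}$.

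i) The first claim follows from Theorem~\ref{thm:gw} and Lemma~\ref{lem:walk}\,iii). Since $\psi'\le1$, we have $q_{k+1}\ge a(q_k)\ge q_k^{1+o(1)}$, and so $\log\log(1/q_k)=o(k)$. By~\eqref{eq:qh}, $\log\log n=o(h_n)$, which gives the second claim.

ii) By Karamata's theorems~\cite{bgt}, $\psi$ is regularly varying of index $1$, so $a(s)=o(\psi(s))$ and $N(s)=o(s)$ as $s\to0$. They also give, for $j\ge2$,
\[
\limsup_{s\to0}\frac{\P\{B_s\ge j\}}{a(s)}\le\limsup_{s\to0}\frac{\E\{\min(1,2\xi^2s^2/j^2)\}}{c\,\P\{\xi>1/s\}}\le\frac Cj.
\]
Thus $B_s$ given $B_s\ge2$ is tight as $s\to0$. By~\eqref{eq:means} and the identity $v(s,N(s))=\Psi(N(s))$,
\begin{equation}\label{eq:cauchy}
\psi(N(s))=\E\big\{(1-N(s)/s)^{B_s}\mathbf 1_{[B_s\ge2]}\big\}\sim a(s).
\end{equation}

Kortchemski and Richier~\cite{kr} proved that under our assumption, the preorder degree list of $T_n$ is within $o(1)$ in total variation of a rotation of $(\xi_1,\dots,\xi_{n-1},n-1-S_{n-1})$. In particular $\P\{S_{n-1}\le n-1\}\to1$. We may therefore run the urn of Section~\ref{sec:conc} on this sequence, conditioned on $S_{n-1}\le n-1$. Its first $n-1$ entries have a bounded density with respect to independent copies of $\xi$, and the last box changes the sums $\sum_iY_i$ in the proof of Theorem~\ref{thm:gw} by at most one. That proof thus shows that Lemma~\ref{lem:stab} applies with $\Psi=n\psi$ and $K$ bounded.

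It suffices to show that $\P\{\HS(T_n)\le k\}\to(1+x)e^{-x}$ along any subsequence on which $k=k(n)$ satisfies $n\psi(q_k)\to x\in[0,\infty]$. For $x=\infty$, this follows from Lemma~\ref{lem:stab} and~\eqref{eq:LH}. Let $x<\infty$ and $q=q_{k-1}$. By~\eqref{eq:cauchy}, $na(q)\to x$. By Lemma~\ref{lem:urn}, we need the probability that $\cC(s_k)$ is empty. After passing to a further subsequence, there are two cases.

If $n\psi(q)$ is bounded, then $x=0$ and $n\psi(s_{k-1})$ is tight. Since $a=o(\psi)$, there are numbers $u_n$ with $na(u_n)\to0$ and $\P\{s_{k-1}\le u_n\}\to1$. With probability tending to one, $\cC(s_{k-1})$ then contains none of the first $n-1$ boxes, and so $\cC(s_k)$ is empty.

If $n\psi(q)\to\infty$, Lemma~\ref{lem:stab} gives $s_{k-1}/q\to1$ and $R(s_{k-1})\to\infty$ in probability. Let $Z$ be the number of the first $n-1$ boxes that belong to $\cC(s_{k-1})$. The function $a(s)=\int_0^su\psi''(u)\,du$ is increasing and $a(s)/s^2$ is nonincreasing. Comparing $s_{k-1}$ with $(1\pm\delta)q$ and letting $\delta\to0$, we see that $Z$ is asymptotically Poisson$(x)$, and that the number of slots of $\cC(s_{k-1})$ in these $Z$ boxes is tight. Hence the last box belongs to $\cC(s_{k-1})$, with a number of slots tending to infinity. The next step keeps $Z$ uniformly chosen slots, and with probability tending to one they all lie in the last box. In that case $\cC(s_k)$ is empty exactly when $Z\le1$, and $\P\{Z\le1\}\to(1+x)e^{-x}$.
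\end{proof}

\section{General Offspring Distributions}\label{sec:general}

\noindent Since $\Psi_\bd(1)\le n$, Lemma~\ref{lem:newton} gives $h(\Psi_\bd)\le\lceil\log_4n\rceil$. By Theorem~\ref{thm:degrees}, $\HS(T_n)\le\frac12\log_2n+O(1)$ in probability for every $\xi$. The next lemma shows that large degrees cause a definite loss.

\begin{lem}\label{lem:loss}
For every degree sequence $\bd$ of length $n$ other than that of a path, and every $s\in(0,1]$,
\[
h(\Psi_\bd)\le1+\max\Big\{\log_2\frac1s,\ \log_4n-\frac13\log_4\frac{\Psi_\bd(s)}{ns^2}\Big\}.
\]
\end{lem}

\begin{proof}
Write $\Psi=\Psi_\bd$ and let $k\ge\log_2(1/s)$, so that $q_k\le s$. By~\eqref{eq:basic}, $\Psi'(q_k)\ge\Psi(q_k)/q_k\ge\sqrt{\Psi(q_k)\Psi(s)}/s$. By Lemma~\ref{lem:newton}\,ii), $\Psi(q_k)\Psi'(q_k)\le8^{-k}n^2$. Together these give $\Psi(q_k)\le4^{-k}n\,(\Psi(s)/(ns^2))^{-1/3}$.
\end{proof}

\begin{thm}\label{thm:iff}
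Let $\xi$ be any critical offspring distribution.
\begin{enumerate}
\item $\HS(T_n)-\frac12\log_2n$ is tight if $\sigma^2<\infty$, and tends to $-\infty$ in probability if $\sigma^2=\infty$.
\item $\HS(T_n)/\log_2n\to1/2$ in probability if and only if $\E\{\xi^r\}<\infty$ for all $r\in(1,2)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:gw} and Lemma~\ref{lem:walk}\,i), for each fixed $s$,
\begin{equation}\label{eq:lln}
\Psi_\bD(s)/n\to\psi(s)\quad\text{in probability.}
\end{equation}

i) The case $\sigma^2<\infty$ is Corollary~\ref{cor:finite}. If $\sigma^2=\infty$, then $\psi(s)/s^2\to\infty$ as $s\to0$. The claim follows from~\eqref{eq:lln}, Lemma~\ref{lem:loss} with $s$ small and fixed, and Theorem~\ref{thm:degrees}.

ii) Suppose first that the moments are finite. By Theorem~\ref{thm:gw} and Lemma~\ref{lem:walk}\,ii), $\HS(T_n)=h_n+o(\log n)$ in probability, and $h_n\le\lceil\log_4n\rceil$. For $1<r<2$ we have $\psi_d'(s)\le\min(d,d^2s)\le d^rs^{r-1}$, so Lemma~\ref{lem:newton}\,ii) gives
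\[
2^{-k}(1-p_1)\le\psi'(q_k)\le\E\{\xi^r\}\,q_k^{r-1}.
\]
Taking $k=h_n$ and using~\eqref{eq:qh}, we get $h_n\ge(r-1)\log_4n-O(1)$. Now let $r\to2$.

Conversely, suppose that some moment of order less than two is infinite. Then there are $1<r<r'<2$ and infinitely many $m$ with $\P\{m\le\xi<2m\}\ge m^{-r}$. Let $m\to\infty$ along these values. We will find a size $n$, polynomial in $m$, at which the conditioning does not suppress the large degrees.

Let $\mathcal F$ be the set of trees with root degree in $[m,2m)$ and at most $m^3$ nodes. The Kolmogorov-Rogozin bound $\max_j\P\{S_n=j\}=O(n^{-1/2})$ gives $\P\{|T|>x\}=O(x^{-1/2})$. So fewer than $2m$ independent copies of $T$ have total size at least $m^3$ with probability at most $2m\,\E\{\min(|T|,m^3)\}/m^3=o(1)$. Hence $\P\{T\in\mathcal F\}\ge m^{-r}/2$ for large $m$.

Let $I_j=(jm^3,(j+1)m^3]$ and $\pi_j=\P\{|T|\in I_j\}$. By Lemma~\ref{lem:walk}\,i), $\pi_{m^3}\ge e^{-m^6}$ for large $m$. The first $j\ge m^3$ with $\pi_{j+1}\le3\pi_j$ therefore satisfies $\pi_j>0$ and $j\le m^3+m^6$. Fix this $j$, and note that $I_j\subset[m^6,m^{10}]$. Put $n_0=jm^3$ and $z=n_0m^{-r'}\ge m^4$. Call a tree $t$ \emph{sparse} if $|t|\in I_j$, it has at least $p_0|t|/2$ leaves, and it has at most $z$ nodes of degree at least $m$.

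Replace a leaf of a sparse tree $t$ by a tree $t'\in\mathcal F$. The resulting tree has size in $I_j\cup I_{j+1}$ and probability at least $\P\{T=t\}\P\{T=t'\}$. It has at most $z+m^3\le2z$ nodes of degree at least $m$, so it arises in at most $2z$ ways. Thus
\[
\P\{T\text{ is sparse}\}\cdot\frac{p_0n_0}2\cdot\frac{m^{-r}}2\le2z(\pi_j+\pi_{j+1})\le8z\pi_j.
\]
Consequently some $n\in I_j$ has $\P\{T_n\text{ is sparse}\}\le32m^{r-r'}/p_0=o(1)$. The number of leaves of $T_n$ is $\Psi_\bD(1)+1$, which is asymptotic to $p_0n$ by~\eqref{eq:lln}. So with probability tending to one, $T_n$ has more than $z\ge nm^{-r'}/2$ nodes of degree at least $m$. Each of them contributes at least $\psi_m(1/m)\ge1/4$ to $\Psi_\bD(1/m)$. As $m^6\le n\le m^{10}$, Lemma~\ref{lem:loss} with $s=1/m$ gives
\[
h(\Psi_\bD)\le\Big(1-\frac{2-r'}{30}\Big)\log_4n+2.
\]
By Theorem~\ref{thm:degrees}, $\HS(T_n)/\log_2n$ does not tend to $1/2$ along these $n$.
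\end{proof}

Our last result shows that the random centering $h(\Psi_\bD)$ cannot be avoided in general. The construction uses lacunary weights, in the spirit of the examples in Janson's survey~\cite{janson}.

\begin{thm}\label{thm:counter}
There are a critical offspring distribution and sizes $n_j\to\infty$ such that $\HS(T_{n_j})/\log_2n_j$ converges in law to the uniform distribution on $\{0,1/2\}$. In particular, no deterministic sequence $c_n$ satisfies $\HS(T_n)/c_n\to1$ in probability.
\end{thm}

\begin{proof}
Given summable weights $(w_i)$, let $T_n$ be a tree of size $n$ chosen with probability proportional to the product of the weights of its degrees. This is the conditional Galton-Watson tree for the normalized weights, which are critical when the \emph{deficit} $\delta=\sum_i(1-i)w_i$ is zero. We start with $w_0=w_1=1$, $w_2=1/2$, and add weights in stages.

At the start of stage $j$, the weights have finite support, sum $w$ and deficit $\delta>0$. Once normalized they have mean $\mu<1$; let $S_n$ refer to this distribution. Constants may now depend on the stage, but not on $n$. The total weight of the trees of size $n$ is positive and at most $w^n\P\{S_n=n-1\}\le w^ne^{-cn}$. By the law of large numbers and the pigeonhole principle, there is $m=(1-\mu)n+o(n)$ with $\P\{S_{n-1}=n-1-m\}\ge1/n$. Give the new degree $m$ a weight $w_m$. By the cycle lemma, the trees of size $n$ with root degree $m$ have total weight at least
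\[
w_m\,w^{n-1}\,\frac m{n-1}\,\P\{S_{n-1}=n-1-m\}\ge\frac{m\,w_m\,w^{n-1}}{n^2}.
\]
For $w_m=\delta/(2m)$ and $n$ large, this exceeds $w^ne^{-cn}$. By continuity we can choose $w_m\in(0,\delta/(2m))$ so that $T_n$ has a node of degree $m$ with probability exactly $1/2$.

Given that it has none, $T_n$ follows the old weights. After exponential tilting, it is a critical conditional Galton-Watson tree whose offspring distribution is bounded and independent of $n$. So $\HS(T_n)/\log_2n\to1/2$ in probability.

Given that it has one, $T_n$ has between $1$ and $n/m=O(1)$ nodes of degree $m$, and its other degrees are bounded. For $s\ge n^{-1/2}$ we then have $\Psi_\bD'(s)\ge\psi_m'(1/m)\ge m/2$ and $s\Psi_\bD'(s)-\Psi_\bD(s)\le Cns^2$, so $N(s)\le Cs^2$. Together with $N(s)\le s/2$, this shows that the Newton iterates fall below $n^{-1/2}$ in $O(\log\log n)$ steps. One step later they are below $C/n$, where $\Psi_\bD\le C$. Thus $h(\Psi_\bD)=O(\log\log n)$, and $\HS(T_n)/\log_2n\to0$ in probability by Theorem~\ref{thm:degrees}.

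Choose $n_j=n$ so large that $m$ exceeds all earlier sizes and degrees, and that $\HS(T_n)/\log_2n$ is within $1/j$ of each of $0$ and $1/2$ with probability at least $1/2-1/j$. The deficit is still positive. We end the stage by giving the degree $n_j+1$ the weight that halves it. Neither this weight nor the later ones affect $T_{n_j}$. The deficits tend to zero, so the limiting weights are summable and critical.
\end{proof}

\section*{Conclusion and Future Work}

\noindent The degrees of a uniform random tree determine its Horton-Strahler number up to $O(1)$. For critical conditional Galton-Watson trees, we obtained from this the exact moment condition for the growth rate $\frac12\log_2n$ and, together with a local limit theorem, the asymptotic distribution and moments in every stable domain of index $\alpha>1$.

We have not proved convergence jointly with the rescaled tree, which~\cite{kh2} establishes for one distribution of each index. In the Cauchy case without a local assumption, we have only bounded the second order term by $O(\log\log n)$. It would also be interesting to find an urn description for the rigid Horton-Strahler number and the $k$-ary register function of~\cite{bdr}.

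\appendix

\section{Proofs for Unconditional Galton-Watson Trees}\label{app:uncond}

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
Put $\rho=u/s$, so that $\Psi(s)=(1-\rho)s\Psi'(s)$.

i) By~\eqref{eq:basic}, $0<\rho\le1/2$. As $\Psi''$ is nonincreasing,
\[
\tfrac12s^2\Psi''(s)\le\int_0^st\,\Psi''(t)\,dt=s\Psi'(s)-\Psi(s)=\rho s\Psi'(s).
\]
Hence
\begin{equation}\label{eq:Nprime}
0\le N'(s)=\frac{\Psi(s)\Psi''(s)}{\Psi'(s)^2}\le2\rho(1-\rho)\le\frac12.
\end{equation}

ii) Let $r=\Psi'(u)/\Psi'(s)$. Since $2u\le s$ and $\Psi'$ is increasing and concave,
\[
u\Psi'(s)=\int_0^s\big(\Psi'(s)-\Psi'(t)\big)dt\ge\int_0^{2u}\big(\Psi'(s)-\Psi'(t)\big)dt\ge2u\big(\Psi'(s)-\Psi'(u)\big),
\]
so $r\ge1/2$. Concavity also gives
\[
\Psi(s)-\Psi(u)\ge(s-u)\,\frac{\Psi'(s)+\Psi'(u)}2=\frac{1+r}2\,\Psi(s).
\]
Thus $\Psi(u)/\Psi(s)\le(1-r)/2\le1/4$, and $r\,\Psi(u)/\Psi(s)\le r(1-r)/2\le1/8$.

iii) By~\eqref{eq:basic}, $\Psi'(u)^2/\Psi(u)\le2\Psi'(u)/u\le2\Psi'(s)/(\rho s)$. With~\eqref{eq:Nprime}, this yields
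\[
\bigg(\frac{(y\circ N)'(s)}{y'(s)}\bigg)^2=\frac{\Psi'(u)^2}{\Psi(u)}\cdot\frac{\Psi(s)}{\Psi'(s)^2}\cdot N'(s)^2\le\frac{2(1-\rho)}\rho\cdot4\rho^2(1-\rho)^2=8\rho(1-\rho)^3\le\frac{27}{32}.
\]
Integrating between $s'$ and $s$ completes the proof.
\end{proof}

\section{Proofs for the Random Walk}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
i) and ii) Choose $b$ such that $\gcd\{i\le b:p_i>0\}=\nu$, and let $\zeta_1,\zeta_2,\dots$ be independent copies of $\xi$ conditioned on $\xi\le b$. These variables are bounded and have span $\nu$. Exponential tilting and the local limit theorem give $c>0$ such that
\[
\P\{\zeta_1+\dots+\zeta_m=j\}\ge\frac c{\sqrt m}\exp\Big(-\frac{(j-m\E\zeta_1)^2}{cm}\Big)
\]
for all large $m$ and all multiples $j$ of $\nu$ with $|j-m\E\zeta_1|\le cm$.

Suppose that $t_n=o(n)$, $t_n/\sqrt n\to\infty$ and $\P\{|S_n-n|\le t_n\}\to1$. Condition on the positions and values of those $\xi_i$, $i\le n$, that exceed $b$. Let $m$ be the number of the other variables, and let $j$ be the value their sum must take for $S_n=n-1$. Their actual sum is within $t_n$ of $m\E\zeta_1$ with probability tending to one. So with probability tending to one, $m\ge p_0n/2$ and $|j-m\E\zeta_1|\le2t_n+1$. It follows that
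\[
-\log\P\{S_n=n-1\}=O(\log n+t_n^2/n).
\]
The law of large numbers provides a suitable $t_n=o(n)$, proving i). If $\E\{\xi^r\}<\infty$ with $1<r<2$, the Marcinkiewicz-Zygmund law allows $t_n=n^{1/r}$, and letting $r\to2$ proves ii).

iii) By regular variation, there is $x_0$ such that for every $x\ge x_0$ some $i\in(x/2,x]$ has $p_i\ge x^{-3}$. Choose $x_1$ such that every multiple of $\nu$ that is at least $x_1$ is a sum of elements of the support of $\xi$. Let $j\in[x_1,n]$ be a multiple of $\nu$. As long as $x=j-x_1$ is at least $x_0$, subtract from $j$ an element $i$ as above. After at most $\log_2n+1$ steps, the remainder lies in $[x_1,x_1+x_0]$, and so is a sum of boundedly many bounded elements of the support. Padding with zeros to $J=\lceil2\log_2n\rceil$ terms, we find $\P\{S_J=j\}\ge n^{-3J}$ for large $n$.

By Markov's inequality, $\P\{S_{n-J}\le n-J\}\ge1/n$. On that event, $n-1-S_{n-J}$ is a multiple of $\nu$ in $[J-1,n]\subset[x_1,n]$. Hence $\P\{S_n=n-1\}\ge n^{-3J-1}$.
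\end{proof}

\end{document}
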